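# Solving Quantum Master Equations Exactly with Random Quantum Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep quantum feedforward neural networks have been proposed as variational solvers of the Lindblad master equation, without a guarantee on their accuracy. Here we prove that they solve it exactly, for a broad class of open spin systems, if the perceptrons are drawn at random instead of trained. The class consists of $N$ qubits with two-body interactions of bounded total strength per site, on any graph, and on-site dissipation of full rank, which may be weak and nonunital. At fixed local rates, the channel $e^{t\mathcal L}$ with $t\ge1$ equals the average of an efficiently sampled network of width $N$ with $O(Nt)$ perceptrons in expectation. No postselection or reweighting is used. Allowing an error $\epsilon$ gives worst-case size $O(Nt+\log(1/\epsilon))$ and depth $O(t+\log(N/\epsilon))$. For this class, this removes the polylogarithmic factors in gate count, depth and qubit number of the best known algorithms, as well as their restriction to finite-range lattices. We also treat stationary states, show that the logarithmic term in the depth is nearly optimal, and prove that the rank condition cannot simply be dropped.

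---

A deep quantum feedforward neural network (DQFNN) passes a state from one layer of qubits to the next and discards the layer behind it [1]. Its output is mixed, which makes it a natural model of an open system. Liu, Duan and Deng [2] used it as a variational ansatz for the dynamics and stationary states of Lindblad equations. They tested the method on four and five spins and estimated its cost as $O(N^3)$. They gave no bound on the error or on the network size needed, and networks of this type were found not to be trainable in general [3]. In this paper we show that, for a large family of spin models, a random DQFNN of linear size reproduces the dynamics with no error and no training.

Several rigorous approaches to Lindblad simulation exist. Product formulas use few qubits, but their cost for the full channel is polynomial in $1/\epsilon$ [4,5]. Block-encoding methods are far more precise [6] and are now query optimal [7,8], but an extensive generator takes of order $Nt$ queries, each addressing the whole system. For finite-range lattices, the spatial decomposition of Ref. [9] was recently extended to open systems [10–13]. The best bounds are due to Trivedi, Yu and Malz [11], Kitchen [12], and Shen *et al.* [13]. They are linear in $Nt$ up to a factor $\mathrm{polylog}(Nt/\epsilon)$, which also multiplies the depth and the number of qubits. Randomized small-angle methods remove the discretization bias from expectation values, but need of order $N^2t^2$ gates to keep the sampling overhead bounded [14,15]. Dissipation is also known to help. Strong noise permits classical simulation [16], and Angrisani *et al.* [17] showed that noise allows observables to be estimated with a step size independent of $N$ and a circuit cost polylogarithmic in $1/\epsilon$.

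Here we use the dissipation of the target system to absorb the entire discretization error. This works at every fixed positive ratio of dissipation to interaction strength. The table compares the result with the best previous bounds, for $t\ge1$ and fixed local rates, with $\Pi=\mathrm{polylog}(Nt/\epsilon)$.

| | Diamond error | Gates | Depth | Qubits |
|---|---|---|---|---|
| Refs. [11–13] | $\epsilon$ | $O(Nt\,\Pi)$ | $O(t\,\Pi)$ | $O(N\,\Pi)$ |
| This work, expected cost | $0$ | $O(Nt)$ | $O(t+\log N)$ | $2N$ |
| This work, worst-case cost | $\epsilon$ | $O(Nt+\log\frac1\epsilon)$ | $O(t+\log\frac N\epsilon)$ | $2N$ |

References [11–13] allow many-body terms and multisite or degenerate dissipation, which we do not. We allow arbitrary graphs and long-range couplings, which their lattice algorithms do not.

***The general problem and network structure.***—Consider $N$ qubits obeying

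$$
\frac{d\rho}{dt}=\mathcal L\rho=-i\sum_e[h_e,\rho]+\sum_j\mathcal L_j\rho,\qquad h_e=\sum_Pa_{e,P}P. \tag{1}
$$

Here $e$ runs over the edges of an arbitrary interaction graph, and $P$ runs over the nine weight-two Pauli operators on $e$. Each $\mathcal L_j$ is a Lindbladian on site $j$ and includes the local field. Put $J_e=\sum_P|a_{e,P}|>0$.

Every superoperator has a unique expansion $\mathcal A\rho=\sum_{P,Q}\chi_{PQ}P\rho Q$ in Pauli strings, and we write $\|\mathcal A\|_1=\sum|\chi_{PQ}|$. We assume that there are constants $J,\gamma>0$ such that at every site:

**(A)** $\sum_{e\ni j}J_e\le J$ and $\|\mathcal L_j\|_1\le J$.

**(B)** $\mathcal L_j-\mathcal D_j$ is a Lindbladian, where $\mathcal D_j\rho=\gamma\sum_{a=x,y,z}(\sigma_j^a\rho\sigma_j^a-\rho)$.

Condition (B) says that the $3\times3$ dissipation (Kossakowski) matrix of each site has eigenvalues at least $\gamma$.

Our networks have $N$ qubits per layer. As in Refs. [1,2], a perceptron is an arbitrary unitary on at most two qubits of one layer and one fresh qubit of the next. Call a channel an *elementary operation* if it has at most two Kraus operators $A_0,A_1$ and acts on one site or one edge. One perceptron realizes it. The perceptron applies $|\psi\rangle|0\rangle\mapsto A_0|\psi\rangle|0\rangle+A_1|\psi\rangle|1\rangle$ and then swaps the fresh qubit with one input, so that the Kraus label is discarded with the old layer. All other qubits are passed on by plain swaps, which are only relabelings when qubits are reused.

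The *size* of a network is its number of elementary operations. Its *depth* is its number of layers, each consisting of operations on disjoint sites. With reuse, it runs on $2N$ qubits in parallel or on $N+1$ qubits sequentially. A *random network* $\mathcal N$ is drawn by a classical computer, afresh for each run, so the channel it implements is $\mathbb E\,\mathcal N$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $\mathcal L$ satisfy (A) and (B), let $t>0$, and put*

$$
G=(J/\gamma)^2\,(1+J^2t/\gamma).
$$

*Then there is a random network $\mathcal N$ such that:*

1. *$\mathbb E\,\mathcal N=e^{t\mathcal L}$.*
2. *Its expected size is at most $CNG$.*
3. *For every $\delta\in(0,1)$, with probability at least $1-\delta$, its size is at most $C[NG+\ln(1/\delta)]$ and its depth is at most $C[G+\ln(N/\delta)]$.*
4. *After preprocessing linear in the description of $\mathcal L$, it can be sampled with $O(NG)$ classical operations in expectation.*

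Classical cost is counted in exact real arithmetic, with $O(m^3)$ operations charged for an exponential or factorization of an $m\times m$ matrix. To obtain the last row of the table, set $\delta=\epsilon/2$ and replace any realization that violates item 3 by the empty network.

***The general recipe.***—We describe the construction here and prove each step in the Supplementary Material. Divide $t$ into steps of length $\tau\lesssim\gamma/J^2$. Each step has a forward stage and a correction stage.

In the forward stage, every interaction term is applied as a small rotation at Poisson-distributed times, following Refs. [14,18]. Between rotations, site $j$ evolves under $\mathcal L_j-\mathcal D_j$, so the noise $\mathcal D=\sum_j\mathcal D_j$ is held in reserve. The average of this stage is exactly $e^{\tau\mathcal L'}$, where

$$
\mathcal L'=\mathcal L-\mathcal D+\mathcal V \tag{2}
$$

and $\mathcal V$ is a weak two-site dephasing caused by the random rotations. What remains to be applied is

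$$
\mathcal M=e^{\tau\mathcal L}e^{-\tau\mathcal L'}. \tag{3}
$$

The difference $\mathcal D-\mathcal V$ is not a Lindbladian, however weak $\mathcal V$ is, because it has negative two-site rates. Over a finite step, however, the reserved noise produces each $k$-site Pauli error with probability about $(\gamma\tau)^k$. It can therefore accommodate error amplitudes of order $(\gamma\tau)^{k/2}$. A two-body interaction spreads an error to one more site at a cost $J\tau$ in amplitude. This suggests that $\mathcal M$ is a channel when $J\tau\ll\sqrt{\gamma\tau}$ and $\mathcal V$ is weak enough.

To prove this and to implement $\mathcal M$, we expand it over forests $\Gamma$. A forest is a collection of site-disjoint trees $T$ in the interaction graph. Write $X_T$ and $X_\Gamma$ for the sites covered, and $k_T=|X_T|\ge2$. The expansion reads

$$
\mathcal M=\sum_\Gamma\ \bigotimes_{T\in\Gamma}\mathcal W_T\bigotimes_{j\notin X_\Gamma}\mathcal M_j. \tag{4}
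$$

The $\mathcal M_j$ are one-site channels. The $\mathcal W_T$ are small but not positive. We give explicit weights $q_T$, decaying exponentially in $k_T$, for which

$$
\Lambda_T=\bigotimes_{j\in X_T}\mathcal M_j+\frac{\mathcal W_T}{q_T} \tag{5}
$$

is a channel that needs at most $4k_T$ elementary operations. Solving Eq. (5) for $\mathcal W_T$, substituting in Eq. (4) and collecting terms gives

$$
\mathcal M=\sum_\Gamma\mu(\Gamma)\bigotimes_{T\in\Gamma}\Lambda_T\bigotimes_{j\notin X_\Gamma}\mathcal M_j, \tag{6}
$$

$$
\mu(\Gamma)=Z([N]\setminus X_\Gamma)\prod_{T\in\Gamma}q_T,\qquad Z(S)=\sum_{\Gamma:\,X_\Gamma\subseteq S}\ \prod_{T\in\Gamma}(-q_T), \tag{7}
$$

where $[N]=\{1,\dots,N\}$. All negative signs now sit in the scalar $Z$, which turns out to be positive. In fact $\mu$ is Shearer's probability measure, known from the Lovász local lemma [19,20]. The correction stage draws $\Gamma$ from $\mu$ and applies the channels in Eq. (6). Large trees are rare, so the expected cost is linear in $N$.

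Related ideas appear in earlier work. Hardware noise has been counted toward the dissipation of a target model [21]. Small terms have been absorbed into a positive background to prove classical simulability at high noise [16] and separability at high temperature [22]. Here the background absorbs only the discretization error, while the entangling dynamics is carried out by gates. This is why weak noise suffices.

***Applications and limits.***—Theorem 1 covers both Hamiltonians studied in Ref. [2], the transverse-field Ising chain and the two-dimensional $J_1$–$J_2$ model, at every size. The requirement is that the loss $\sigma^-_j$, at rate $\gamma_-$, be accompanied by pumping $\sigma^+_j$ and dephasing $\sigma_j^z$ at some positive rates $\gamma_+$ and $\gamma_z$. Condition (B) then holds with $\gamma=\min\{\gamma_-/2,\gamma_+/2,\gamma_z\}$. The theorem also covers couplings decaying as $r^{-\alpha}$ in dimension $D<\alpha$, and arbitrary all-to-all couplings of size $O(1/N)$. In these cases the number of gates per unit time is linear in $N$, although the Hamiltonian has of order $N^2$ terms.

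Stationary states follow from a bound on the relaxation.

**Corollary 2.** *Fix $J$, $\gamma$ and constants $a,\Delta>0$. Let $\rho_{\rm ss}$ be stationary, let $\rho_0$ be a product state, and put $f(t)=\|e^{t\mathcal L}\rho_0-\rho_{\rm ss}\|_{\rm tr}$.*

*(a) If $f(t)\le \mathrm{poly}(N)e^{-\Delta t}$, then $\rho_{\rm ss}$ can be prepared to error $\epsilon$ in depth $O(\log(N/\epsilon))$.*

*(b) If $f(t)\le e^{aN-\Delta t}$ and the graph is connected, then $\rho_{\rm ss}$ is exactly the average output of a random network of expected size $O(N^2)$.*

Two lower bounds delimit these results. The first shows that Theorem 1 fails without condition (B), both for closed systems and for pure loss.

**Proposition 3.** *Let $H=\sum_{j<N}(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})$, with jumps $\sigma_j^-$ at a common rate $\gamma_-\ge0$. For all $t>0$ outside a discrete set, every random network with $\mathbb E\,\mathcal N=e^{t\mathcal L}$ has depth at least $N-1$ almost surely.*

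Adding depolarizing noise of any fixed strength to this chain thus lowers the expected depth of exact simulation from $\Omega(N)$ to $O(t+\log N)$. The second bound shows that the logarithmic term in our depth is optimal up to a doubly logarithmic factor.

**Proposition 4.** *There is $c>0$ such that the following holds whenever $\epsilon\le1/2$ and $N/\epsilon$ is large enough. For some $\mathcal L$ with $J=6$, $\gamma=1$, and some $t\le1$, every random network whose average is within diamond distance $\epsilon$ of $e^{t\mathcal L}$ has worst-case depth at least*

$$
\min\Big\{N-1,\ \frac{c\ln(N/\epsilon)}{\ln\ln(N/\epsilon)}\Big\}.
$$

***Conclusion.***—For two-body spin systems with full-rank on-site dissipation, a random DQFNN solves the master equation exactly, with a constant expected number of perceptrons per site and unit time. The guarantee holds for the full channel and does not depend on geometry or entanglement. Nothing is optimized, so barren plateaus do not arise.

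The result is asymptotic. The constant $C$ given by our proof is far too large for near-term use, and we do not claim that the powers of $J/\gamma$, or the cost at long times, are optimal. Exactness refers to continuously tunable gates, and standard compilation into a finite gate set would add the usual synthesis error and overhead. Proposition 3 excludes a general extension to pure loss, but it leaves open the particular pure-loss models of Ref. [2].

## References

[1] K. Beer *et al.*, Nat. Commun. **11**, 808 (2020).

[2] Z. Liu, L.-M. Duan, and D.-L. Deng, *Solving quantum master equations with deep quantum neural networks*, arXiv:2008.05488.

[3] K. Sharma, M. Cerezo, L. Cincio, and P. J. Coles, Phys. Rev. Lett. **128**, 180505 (2022).

[4] M. Kliesch *et al.*, Phys. Rev. Lett. **107**, 120501 (2011).

[5] X. Wang *et al.*, *Lindbladian simulation with commutator bounds*, arXiv:2603.28602.

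[6] R. Cleve and C. Wang, *Efficient quantum algorithms for simulating Lindblad evolution*, ICALP 2017.

[7] C. Wang and C. Ye, *Query-optimal quantum simulation of Lindblad evolution*, arXiv:2609.17490.

[8] B. Chen, M. Gao, X. Wang, and S. Zhou, *Query-optimal and gate-efficient Lindbladian simulation*, arXiv:2609.18757.

[9] J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, FOCS 2018, arXiv:1801.03922.

[10] K. Mizuta, *Lattice Lindbladian simulation by patching and merging*, arXiv:2609.26372.

[11] R. Trivedi, X. Yu, and D. Malz, *Near-optimal quantum simulation of lattice Lindbladian dynamics*, arXiv:2609.36203.

[12] J. Kitchen, *Causal query compression for Lindblad dynamics*, arXiv:2609.31312.

[13] Z. Shen, Y. Wu, X. Yuan, and Y. Zhang, *Shallow quantum circuits for geometrically local Lindblad dynamics*, arXiv:2610.05362.

[14] E. Granet and H. Dreyer, arXiv:2308.03694.

[15] C. Kiumi and B. Koczor, arXiv:2410.16850.

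[16] R. Trivedi and J. I. Cirac, arXiv:2110.10638.

[17] A. Angrisani, R. Puig, Y. Teng, and Z. Holmes, *Dissipation accelerates quantum and classical simulation of open-system dynamics*, arXiv:2609.40174.

[18] E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019).

[19] J. B. Shearer, Combinatorica **5**, 241 (1985).

[20] A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).

[21] J. D. Guimarães *et al.*, arXiv:2302.14592.

[22] A. Bakshi, A. Liu, A. Moitra, and E. Tang, arXiv:2403.16850.

[23] M. B. Ruskai, S. Szarek, and E. Werner, Linear Algebra Appl. **347**, 159 (2002).

[24] D. A. Abanin, W. De Roeck, and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015).

[25] K. Anand and M. Jerrum, arXiv:2106.15992.

[26] A. Blanca, S. Cannon, and W. Perkins, arXiv:2202.05907.

[27] X. Chen, Z. Chen, K. Liu, and X. Zhang, arXiv:2604.02235.

[28] A. Göbel, J. Liu, P. Manurangsi, and M. Pappik, *Perfect sampling from rapid mixing*, arXiv:2410.00882.

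[29] V. V. Shende, S. S. Bullock, and I. L. Markov, IEEE Trans. Comput.-Aided Des. **25**, 1000 (2006).

---

# Supplementary Material

## I. Parameters and the forward stage

The map $\mathcal D_j$ has coefficients $\chi_{\sigma^a\sigma^a}=\gamma$ and $\chi_{II}=-3\gamma$. The same entries of any Lindbladian have the same signs or vanish. Hence $\mathcal L_j'=\mathcal L_j-\mathcal D_j$ satisfies $\|\mathcal L'_j\|_1=\|\mathcal L_j\|_1-6\gamma$. In particular $\|\mathcal L_j'\|_1\le J$ and $6\gamma\le J$.

Fix the absolute constants $\kappa=2^{-20}$ and $K=8e^{32}/\kappa$, and set

$$
R=(1+K)J,\qquad \tau_0=\frac{\gamma}{(48R)^2},\qquad n=\lceil t/\tau_0\rceil,\qquad \tau=\frac tn,
$$

$$
\lambda=\frac1{\sqrt{\gamma\tau}},\qquad \eta=\frac{\gamma^2\tau}{R}.
$$

Since $\tau\le\tau_0$, we have

$$
\lambda\ge1,\qquad J\tau\le\tfrac1{30},\qquad R\lambda\tau\le\tfrac1{48},\qquad \eta\lambda^2\le1,\qquad \eta R\lambda^4\tau=1. \tag{S1}
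$$

Let $\varphi=\arctan\eta$. To each term $aP$ of $h_e$, attach an independent Poisson clock of rate $\nu=|a|(\eta+1/\eta)$. When it rings, apply $U=e^{-i\,{\rm sgn}(a)\varphi P}$. Because $\nu=|a|/(\sin\varphi\cos\varphi)$,

$$
\nu\,(U\rho U^\dagger-\rho)=-i[aP,\rho]+\eta|a|(P\rho P-\rho).
$$

Between rings, evolve each site with $\mathcal L_j'$. Averaging over the clocks gives the Dyson series of $e^{\tau\mathcal L'}$, where

$$
\mathcal L'=\sum_j\mathcal L_j'+\sum_e(\mathcal H_e+\mathcal V_e),
$$

$$
\mathcal H_e\rho=-i[h_e,\rho],\qquad \mathcal V_e\rho=\eta\sum_P|a_{e,P}|(P\rho P-\rho).
$$

This is Eq. (2). The mean number of rings involving a given site in one step is at most

$$
b=2J\tau/\eta=2JR/\gamma^2. \tag{S2}
$$

The evolution of a site between two of its own rings is a single qubit channel. Every qubit channel is a convex combination of two channels with at most two Kraus operators each [23], so it costs one randomly chosen elementary operation. A ring therefore costs three operations in two layers. One more operation per site closes the stage.

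## II. Tree expansion of the correction

Let $|P|$ be the weight of a Pauli string, and define

$$
\|\mathcal A\|_\lambda=\sum_{P,Q}|\chi_{PQ}|\,\lambda^{|P|+|Q|},\qquad \mathcal B_X\rho=\sum_{{\rm supp}P\subseteq X}\lambda^{-2|P|}P\rho P .
$$

The norm is submultiplicative, because $|PP'|\le|P|+|P'|$. The map $\mathcal B_X=\bigotimes_{j\in X}\mathcal B_j$ is a positive multiple of a depolarizing channel. Recall that a map is completely positive exactly when its matrix $\chi$ is positive semidefinite.

**Lemma 1.** *Let $\mathcal M_j=e^{\tau\mathcal L_j}e^{-\tau\mathcal L_j'}$. Then $\mathcal M_j$ preserves the trace, and $\mathcal M_j-\frac12\mathcal B_j$ is completely positive.*

*Proof.* Both exponentials preserve trace and Hermiticity. We have $\mathcal M_j={\rm id}+\int_0^\tau e^{s\mathcal L_j}\mathcal D_je^{-s\mathcal L_j'}ds$, so

$$
\|\mathcal M_j-{\rm id}-\tau\mathcal D_j\|_1\le6\gamma\tau(e^{2J\tau}-1)\le\gamma\tau/2 .
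$$

The matrix of ${\rm id}+\tau\mathcal D_j$ is ${\rm diag}(1-3\gamma\tau,\gamma\tau,\gamma\tau,\gamma\tau)$. The spectral norm of a matrix is at most the sum of the moduli of its entries. Thus $\chi(\mathcal M_j)\ge\frac12{\rm diag}(1,\gamma\tau,\gamma\tau,\gamma\tau)=\frac12\chi(\mathcal B_j)$. ∎

For a set $X$ of sites, assign a complex number $z_e$ to each edge inside $X$. Define

$$
\mathcal L_X(z)=\sum_{j\in X}\mathcal L_j+\sum_ez_e\mathcal H_e,\qquad \mathcal L'_X(z)=\sum_{j\in X}\mathcal L'_j+\sum_ez_e(\mathcal H_e+\mathcal V_e).
$$

The map $\mathcal M_X(z)=e^{\tau\mathcal L_X(z)}e^{-\tau\mathcal L_X'(z)}$ is an entire function of $z$.

**Lemma 2.** *If $\sum_{e\ni j}|z_e|J_e\le R$ for all $j\in X$, then $\|\mathcal M_X(z)\|_\lambda\le e^{14|X|}$.*

*Proof.* We count nested commutators in the standard way (see, e.g., Ref. [24]), but treat the two sides of $\rho$ separately. A monomial $m:\rho\mapsto P\rho Q$ occupies a left slot at each site of $P$ and a right slot at each site of $Q$. Its degree is $|m|=|P|+|Q|$. Monomials with no common slot commute. If $m$ and $m'$ share a slot, both of their products have degree at most $|m|+|m'|-1$.

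Write $\mathcal L'_X(z)=\sum_{m'}c_{m'}m'$. Summing over the monomials that occupy one fixed slot gives

$$
\sum|c_{m'}|\lambda^{|m'|-1}\le J\lambda+R\lambda+\eta R\lambda^3\le3R\lambda .
$$

The three terms come from $\mathcal L_j'$, $\mathcal H_e$ and $\mathcal V_e$, whose degrees are at most 2, 2 and 4. Therefore

$$
\|[\mathcal L'_X(z),m]\|_\lambda\le6R\lambda\,|m|\,\|m\|_\lambda,
$$

and each commutator raises the degree by at most 3.

Suppose $\mathcal A$ contains only monomials of degree at most 4. After $i$ commutators the degree is at most $4(i+1)$, so the $p$-fold commutator has norm at most $(24R\lambda)^p\,p!\,\|\mathcal A\|_\lambda$. By Eq. (S1), for $0\le s\le\tau$,

$$
\|e^{s\mathcal L_X'(z)}\mathcal Ae^{-s\mathcal L_X'(z)}\|_\lambda\le\sum_{p\ge0}(24R\lambda\tau)^p\|\mathcal A\|_\lambda\le2\|\mathcal A\|_\lambda. \tag{S3}
$$

Take $\mathcal A=\mathcal L_X(z)-\mathcal L_X'(z)=\sum_j\mathcal D_j-\sum_ez_e\mathcal V_e$. Since $\sum_e|z_e|J_e\le R|X|/2$,

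$$
\tau\|\mathcal A\|_\lambda\le6\gamma\tau\lambda^2|X|+\eta R\lambda^4\tau|X|=7|X|.
$$

The function $F(s)=e^{s\mathcal L_X(z)}e^{-s\mathcal L_X'(z)}$ obeys $F'(s)=F(s)\,e^{s\mathcal L_X'(z)}\mathcal Ae^{-s\mathcal L_X'(z)}$ with $F(0)={\rm id}$. Equation (S3) and Grönwall's inequality give the claim. ∎

Next we define the tree weights. Put $w_e=J_e/J$, so that $\sum_{e\ni j}w_e\le1$. With $d_v$ the degree of $v$ in $T$, let

$$
q_T=\kappa^{k_T-1}\prod_{e\in T}w_e\prod_{v\in X_T}(d_v-1)!. \tag{S4}
$$

Root $T$ at one of its sites $j$. The children of its vertices can be ordered in at least $\prod_v(d_v-1)!$ ways. There are at most $4^{k-1}$ ordered rooted tree shapes on $k$ vertices. For each shape, the sum of $\prod w_e$ over labelings with root $j$ is at most 1. Hence the trees on $k$ sites that contain $j$ have total weight at most $(4\kappa)^{k-1}$, and

$$
\sum_{T:\,j\in X_T}256^{k_T}q_T\le\sum_{k\ge2}256^k(4\kappa)^{k-1}\le\tfrac12. \tag{S5}
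$$

**Lemma 3.** *Equation (4) holds with maps $\mathcal W_T$ on $X_T$ that preserve Hermiticity, satisfy ${\rm Tr}\,\mathcal W_T\rho=0$ for all $\rho$, and obey*

$$
\|\mathcal W_T\|_\lambda\le2^{-k_T-1}q_T .
$$

*Proof.* We use the minimum-spanning-tree version of Penrose's resummation [20]. Write $1_E$ for the indicator function of an edge set $E$. Inclusion–exclusion gives

$$
\mathcal M=\sum_E\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}\mathcal M_{[N]}(1_{E'}). \tag{S6}
$$

Fix an order on the edges. Scan $E$ in this order, keeping each edge that closes no cycle with those already kept. The result is a forest $\Gamma$. Let $\Gamma^+$ be the set of edges outside $\Gamma$ whose ends are joined by a path of earlier edges of $\Gamma$. The scan returns $\Gamma$ exactly when $\Gamma\subseteq E\subseteq\Gamma\cup\Gamma^+$.

In Eq. (S6), an edge in $E$ contributes the difference of the evaluations at $z_e=1$ and $z_e=0$. An edge outside $E$ contributes the evaluation at $z_e=0$. Summing over both options for $e\in\Gamma^+$ therefore sets $z_e=1$.

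Each edge of $\Gamma^+$ has both ends in a single tree. So the total contribution of $\Gamma$ factorizes as in Eq. (4), with

$$
\mathcal W_T=\sum_{E'\subseteq T}(-1)^{|T\setminus E'|}\mathcal M_{X_T}(1_{E'\cup T^+}). \tag{S7}
$$

Every map in this sum preserves trace and Hermiticity, and the signs sum to zero. This proves the first two properties.

For the bound, apply

$$
g(1)-g(0)=\frac1{2\pi i}\oint_{|\zeta|=1+r_e}\frac{g(\zeta)\,d\zeta}{\zeta(\zeta-1)}
$$

in the variable $z_e$ of each edge $e=\{u,v\}$ of $T$, with $r_e=K/(w_ed_ud_v)$. On these contours, $\sum_{e\ni j}|z_e|J_e\le J+KJ=R$ at each site, so Lemma 2 applies. Each integral contributes a factor at most $1/r_e$. With $k=k_T$,

$$
\|\mathcal W_T\|_\lambda\le e^{14k}K^{-(k-1)}\prod_{e\in T}w_e\prod_vd_v^{d_v}.
$$

Now $d^d\le e^{2d}(d-1)!$, $\sum_vd_v=2(k-1)$ and $k\le2(k-1)$. The right side is therefore at most

$$
\big(e^{32}/K\kappa\big)^{k-1}q_T=8^{-(k-1)}q_T\le2^{-k-1}q_T .\qquad∎
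$$

## III. Quantum implementation of the tree channels

**Lemma 4.** *The map $\Lambda_T$ of Eq. (5) is a convex combination of circuits, each with at most $4k_T$ elementary operations on the sites and edges of $T$.*

*Proof.* Write $X=X_T$ and $k=k_T$, and let $\chi$ be the matrix of $\mathcal W_T$. By Lemma 3, $\chi$ is Hermitian and $\sum\chi_{PQ}QP=0$.

*One channel for each matrix entry.* Put $u_P=\lambda^{-|P|}$. For an ordered pair $(P,Q)$, write $\chi_{PQ}=|\chi_{PQ}|\bar\omega$ with $|\omega|=1$. Let $P'$ be the Pauli string proportional to $PQ$. Then $\omega PQ+\bar\omega QP=2xP'$ for a real $x$ with $|x|\le1$. Define

$$
A_0=I-xu_Pu_QP',\qquad A_1=u_PP+\omega u_QQ .
$$

The cross terms cancel in

$$
A_0^\dagger A_0+A_1^\dagger A_1=(1+x^2u_P^2u_Q^2+u_P^2+u_Q^2)\,I .
$$

Thus $\Phi_{PQ}\rho=A_0\rho A_0^\dagger+A_1\rho A_1^\dagger$ is a positive multiple of a channel. Expanding it gives

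$$
\Phi_{PQ}\rho=u_Pu_Q\Big[\bar\omega P\rho Q+\omega Q\rho P-\tfrac12\{\omega PQ+\bar\omega QP,\rho\}\Big]+\mathcal R_{PQ}\rho, \tag{S8}
$$

$$
\mathcal R_{PQ}\rho=\rho+u_P^2P\rho P+u_Q^2Q\rho Q+x^2u_P^2u_Q^2P'\rho P' .
$$

Since $u_Pu_Q\le u_{P'}$, the difference $4\mathcal B_X-\mathcal R_{PQ}$ is a nonnegative combination of Pauli conjugations.

*Positivity.* Sum Eq. (S8) over all ordered pairs with weights $y_{PQ}=|\chi_{PQ}|/(2u_Pu_Q)$. These weights total $\frac12\|\mathcal W_T\|_\lambda$. The anticommutators sum to zero, because $\sum\chi_{PQ}QP$ and its adjoint vanish. The other bracketed terms sum to $\mathcal W_T$. Hence

$$
\mathcal W_T+2\|\mathcal W_T\|_\lambda\mathcal B_X=\sum_{P,Q}y_{PQ}\big[\Phi_{PQ}+(4\mathcal B_X-\mathcal R_{PQ})\big]. \tag{S9}
$$

Now decompose

$$
\Lambda_T=\Big[\bigotimes_{j\in X}\mathcal M_j-2^{-k}\mathcal B_X\Big]+\Big[2^{-k}-\frac{2\|\mathcal W_T\|_\lambda}{q_T}\Big]\mathcal B_X+\frac{\mathcal W_T+2\|\mathcal W_T\|_\lambda\mathcal B_X}{q_T}.
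$$

In the first term, expand each factor as $\mathcal M_j=\frac12\mathcal B_j+(\mathcal M_j-\frac12\mathcal B_j)$. By Lemma 1, the result is a nonnegative combination of products of one-site channels. The second term has a nonnegative coefficient by Lemma 3. The third is given by Eq. (S9). So $\Lambda_T$ is a nonnegative combination of channels. It preserves the trace, so the coefficients sum to one.

*Circuits.* Product channels, including Pauli conjugations, cost $k$ operations. For $\Phi_{PQ}$, root $T$ at a leaf $o$ with neighbor $o'$. Visit the other sites in order of decreasing distance from $o$. At each site, apply a Clifford gate on that site and its parent which removes the site from the support of the current image of $P$. Such a gate exists because the Clifford group acts transitively on nonidentity Pauli strings. After at most $k-1$ gates, the image of $P$ is supported on $o$.

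Repeat this for the image of $Q$, on the tree with $o$ deleted and rooted at $o'$. These at most $k-2$ gates do not touch $o$. Both strings are now supported on the edge $\{o,o'\}$, and so are the images of $A_0$ and $A_1$. Apply the normalized channel as one elementary operation, and undo the Clifford gates. The total is at most $4k-5$ operations. ∎

Equation (S7) involves $2^k$ exponentials of matrices of dimension $4^k$, and Eq. (S9) has $16^k$ pairs. Computing this decomposition and sampling a circuit from it therefore takes $O(256^k)$ classical operations.

## IV. Classical sampling scheme

**Lemma 5.** *The function $\mu$ of Eq. (7) is a probability distribution, and it can be sampled exactly with $O(N)$ expected operations. Moreover $\mu(\emptyset)\ge2^{-N}$, and for every forest $\Gamma'$,*

$$
\Pr(\text{every tree of }\Gamma'\text{ is a tree of }\Gamma)=\prod_{T\in\Gamma'}q_T. \tag{S10}
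$$

Positivity and Eq. (S10) are standard properties of Shearer's measure [19,20]. We prove them together with the sampler, which adapts recursive perfect sampling [25–27] to the negative weights in $Z$.

*Proof.* Separating the forests that cover a site $v\in S$ gives

$$
Z(S)=Z(S\setminus v)-\sum_{T:\,v\in X_T\subseteq S}q_TZ(S\setminus X_T).
$$

When $Z(S\setminus v)>0$, define for these trees

$$
p_T(S,v)=q_T\frac{Z(S\setminus X_T)}{Z(S\setminus v)},\qquad p(S,v)=\sum_Tp_T(S,v).
$$

The recursion becomes

$$
Z(S)=[1-p(S,v)]\,Z(S\setminus v). \tag{S11}
$$

*Proposing a tree.* Grow a branching process from $v$ in which a vertex has $c$ children with probability $\frac23\,3^{-c}$. Its expected size is 2. Label each child of $u$ by $u'$ with probability $w_{\{u,u'\}}$, and abort with the leftover probability. Abort also if a label repeats.

A given tree $T$ on $k$ sites, with child numbers $c_u$, appears with probability

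$$
g_T=(2/3)^k\,3^{-(k-1)}\prod_uc_u!\prod_{e\in T}w_e .
$$

Since $\kappa\le1/27$, we have $g_T\ge2^kq_T$. Keep $T$ with probability $2^kq_T/g_T$. Each tree containing $v$ is then proposed with probability exactly $2^{k_T}q_T$.

*The procedure* ${\rm Draw}(S,v)$.

1. Propose a tree $T$ containing $v$. Fail if none is proposed or if $X_T\not\subseteq S$.
2. List its other sites as $v_1,\dots,v_{k-1}$, and put $S_i=S\setminus\{v,v_1,\dots,v_{i-1}\}$.
3. For each $i$, draw an integer $n_i\ge0$ with probability $2^{-n_i-1}$, and make $n_i$ independent calls to ${\rm Draw}(S_i,v_i)$.
4. Return $T$ if none of these calls fails. Otherwise fail.

The recursion terminates because the sets shrink. We show by induction on $|S|$, starting from $Z(\emptyset)=1$, that $Z(S)>0$ and that $T$ is returned with probability $2p_T(S,v)$.

By the induction hypothesis and Eq. (S11), all calls for the index $i$ succeed with probability

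$$
\sum_{m\ge0}2^{-m-1}[2p(S_i,v_i)]^m=\frac1{2[1-p(S_i,v_i)]}=\frac{Z(S_i\setminus v_i)}{2Z(S_i)} .
$$

The product over $i$ telescopes to $2^{-(k-1)}Z(S\setminus X_T)/Z(S\setminus v)$. Multiplying by the proposal probability $2^kq_T$ gives $2p_T(S,v)$. These are probabilities of disjoint events, so $p(S,v)\le\frac12$. Equation (S11) then gives $Z(S)\ge\frac12Z(S\setminus v)>0$. This completes the induction and shows that $\mu(\emptyset)=Z([N])\ge2^{-N}$.

By Eq. (S5), one call makes on average at most $\sum_T2^{k_T}q_T(k_T-1)\le\frac12$ direct recursive calls. Its own expected work is $O(1)$, if $S$ is stored as an array whose entries are restored on return. The total expected cost of a call is therefore $O(1)$.

*Sampling the forest.* Start with $\Gamma=\emptyset$. For $v=1,\dots,N$, call ${\rm Draw}(S,v)$ with $S=[v]\setminus X_\Gamma$. If it returns a tree, add that tree to $\Gamma$ with probability $\frac12$.

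At stage $v$, the tree $T$ is added with probability $q_TZ(S\setminus X_T)/Z(S\setminus v)$, and nothing is added with probability $Z(S)/Z(S\setminus v)$. By induction, the law after stage $v$ is $Z([v]\setminus X_\Gamma)\prod_{T\in\Gamma}q_T$ on forests inside $[v]$. At $v=N$ this is $\mu$.

The same argument shows that the analogous weights on any subset of sites sum to one. Applying this to $[N]\setminus X_{\Gamma'}$ gives Eq. (S10). ∎

## V. Total number of perceptrons and layers

We now prove Theorem 1. The network consists of $n$ independent steps. Each step runs the forward stage, draws $\Gamma$ from $\mu$, and applies a circuit from Lemma 4 on each tree and $\mathcal M_j$ on each remaining site.

*Exactness.* By Eq. (6), the average of one step is $\mathcal Me^{\tau\mathcal L'}=e^{\tau\mathcal L}$. Independence of the steps gives item 1.

*Size.* The number $Y$ of rings in a step is Poisson with mean at most $Nb/2$. The step uses at most $3Y+2N+4\sum_{T\in\Gamma}k_T$ operations. By Eqs. (S10) and (S5),

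$$
\mathbb E\prod_{T\in\Gamma}e^{k_T}\le\mathbb E\prod_{T\in\Gamma}(1+e^{k_T})\le\prod_T(1+q_Te^{k_T})\le e^{N}.
$$

Also $\mathbb E\,e^{3Y/4}\le e^{Nb}$. Over $n$ steps,

$$
\mathbb E\,e^{{\rm size}/4}\le e^{nN(b+2)}. \tag{S12}
$$

*Depth.* Keep a counter $\ell_j$ that bounds the last layer in which site $j$ has been used. Let $\Psi=\sum_je^{\ell_j/4}$, which starts at $N$. A step changes it in three ways.

- A ring on $\{i,j\}$ sets both counters to $\max(\ell_i,\ell_j)+2$. This raises $\Psi$ by at most $4(e^{\ell_i/4}+e^{\ell_j/4})$. The total clock rate at a site is at most $b/\tau$, so by Grönwall's inequality the rings multiply $\mathbb E\Psi$ by at most $e^{4b}$.
- The closing channels and the $\mathcal M_j$ add at most 2 to each counter. This multiplies $\Psi$ by at most $e^{1/2}$.
- A tree sets its counters to their maximum plus $4k_T$. This raises $\Psi$ by at most $k_Te^{k_T}\sum_{j\in X_T}e^{\ell_j/4}$. The tree is present with probability $q_T$, independently of the counters. By Eq. (S5), the trees multiply $\mathbb E\Psi$ by at most 2.

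Therefore

$$
\mathbb E\,e^{{\rm depth}/4}\le Ne^{n(4b+2)}. \tag{S13}
$$

By Eq. (S2), $b=O(J^2/\gamma^2)$, and by definition $n=O(1+J^2t/\gamma)$. So $n(4b+2)=O(G)$. Jensen's inequality applied to Eq. (S12) gives item 2. Markov's inequality applied to Eqs. (S12) and (S13), each with failure probability $\delta/2$, gives item 3.

*Classical cost.* Alias tables for the clocks and for the neighbors of each site are built in linear time. After that, each ring costs $O(1)$ operations, and each forest costs $O(N)$ in expectation by Lemma 5. The decomposition of Lemma 4 is computed only for the trees actually drawn. Its expected cost per step is $O(\sum_Tq_T256^{k_T})=O(N)$ by Eq. (S5). This proves item 4. ∎

## VI. Stationary states and lower bounds

*Proof of Corollary 2.* For (a), choose $t=O(\log(N/\epsilon))$ with $f(t)\le\epsilon/2$. Prepare $\rho_0$ in one layer and apply the truncated network with error $\epsilon/2$.

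For (b), we correct a very accurate sampler by a rare expensive branch, as is done for classical Markov chains [28]. Take $\tau=\tau_0$. Lemma 1 shows that $\mathcal M_j$ dominates the map $\rho\mapsto\gamma\tau_0\,{\rm Tr}(\rho)I$ in the completely positive order. Keeping only the term $\Gamma=\emptyset$ in Eq. (6) gives

$$
\rho_{\rm ss}=\mathcal Me^{\tau_0\mathcal L'}\rho_{\rm ss}\ge(\gamma\tau_0/2)^NI .
$$

Put $\xi=4^{-N}$, and choose $t=O(N)$ with $f(t)\le\xi(\gamma\tau_0/2)^N$. Then $\rho'=[(1+\xi)\rho_{\rm ss}-e^{t\mathcal L}\rho_0]/\xi$ is a density matrix, and

$$
\rho_{\rm ss}=\frac{e^{t\mathcal L}\rho_0+\xi\rho'}{1+\xi}.
$$

The first branch has expected size $O(N^2)$ by Theorem 1. The second is a mixture of pure states. Any pure state can be prepared with $O(2^N)$ one- and two-qubit gates [29], hence with $O(N2^N)$ gates on a connected graph. This branch has probability below $4^{-N}$, so it contributes $O(1)$ to the expected size. ∎

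*Proof of Proposition 3.* Let $\hat n$ count excitations. Let $|{\rm vac}\rangle$ be the state with none, and $|j\rangle$ the state with one, at site $j$. Put $A=e^{-iHt-\gamma_-t\hat n/2}$.

By the quantum-jump expansion, the Kraus operators of $e^{t\mathcal L}$ lie in the linear space of operators $\alpha A+F$, where $F$ strictly lowers the excitation number. If positive semidefinite matrices have a mean supported in a subspace, then almost all of them are supported in it. Applying this to $\chi(\mathcal N)$, almost every realization has Kraus operators of the form $\alpha_iA+F_i$. Trace preservation on $|{\rm vac}\rangle$ gives $\sum_i|\alpha_i|^2=1$.

Write $F_i|1\rangle=\beta_i|{\rm vac}\rangle$. On the inputs $(|{\rm vac}\rangle\pm|1\rangle)/\sqrt2$, the realization gives

$$
\langle\sigma_N^-\rangle=\tfrac12\langle N|A|1\rangle\Big(\pm1+\sum_i\bar\beta_i\alpha_i\Big).
$$

The two inputs differ only at site 1, while the two values differ by $\langle N|A|1\rangle$. This amplitude is entire in $t$ and has a nonzero $(N-1)$th derivative at $t=0$, so its zeros are isolated. Away from them, almost every realization signals from site 1 to site $N$. On a chain this requires depth at least $N-1$. ∎

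*Proof of Proposition 4.* We use a light-cone argument. Reference [13] proves a bound of this form without imposing condition (B).

Take the Hamiltonian of Proposition 3 on $r$ sites, with $\mathcal L_j=\mathcal D_j$ and $\gamma=1$. Let $O_j=\sigma^z_1\cdots\sigma^z_{j-1}\sigma_j^{a}$, where $a=x$ for odd $j$ and $a=y$ for even $j$. The Heisenberg generator maps $O_j$ to $\pm2O_{j-1}\pm2O_{j+1}-4jO_j$, with $O_0=O_{r+1}=0$. Thus $O_1(t)=\sum_jc_j(t)O_j$, where $c_j(t)=(e^{tB})_{j1}$ for a tridiagonal matrix $B$.

A contribution to $(B^p)_{r1}$ needs at least $r-1$ raising steps. This entry therefore vanishes for $p<r-1$ and has modulus $2^{r-1}$ for $p=r-1$. For larger $p$ its modulus is at most $\binom p{r-1}2^{r-1}(4+4r)^{p-r+1}$. At $t=1/(20r)$,

$$
|c_r|\ge\frac{(2t)^{r-1}}{(r-1)!}\big(2-e^{(4+4r)t}\big)\ge\tfrac12(10r^2)^{-r}.
$$

Prepare sites $1,\dots,r-1$ with $\sigma^z=1$, and site $r$ in either eigenstate of the last factor of $O_r$. The outputs have $\langle\sigma_1^x\rangle=\pm c_r$. A network whose depth is always below $r-1$ gives the same state at site 1 for both inputs. Its diamond error is therefore at least $|c_r|$.

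Now use $\lfloor N/r\rfloor$ uncoupled copies of this chain, with the same choice of input in each, and leave any remaining sites uncoupled. If $\lfloor N/r\rfloor c_r^2\ge8$, Hoeffding's inequality shows that a majority vote over the first sites identifies the input with error at most $e^{-4}$. The shallow network again gives identical statistics for both inputs, so its diamond error exceeds $1/2$.

Finally, choose

$$
r=\min\Big\{N,\ 1+\Big\lceil \frac{c\ln(N/\epsilon)}{\ln\ln(N/\epsilon)}\Big\rceil\Big\}.
$$

For $c$ small and $N/\epsilon$ large, $|c_r|\ge(N/\epsilon)^{-1/8}$. If $1/\epsilon\ge N$, then $|c_r|\ge\epsilon^{1/4}>\epsilon$, and the single-chain bound applies. Otherwise $|c_r|\ge N^{-1/4}$ with $N$ large, and the many-copy bound applies. In both cases the worst-case depth is at least $r-1$. ∎
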